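# Magnetic Semiconfinement of Colliding Atoms in a Static Conical Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

A static magnetic field is found that turns a cloud of spin-polarized neutral atoms into a narrow beam pointing in any prescribed direction. The effect is derived from the $N$-body Schrödinger equation with spin, with bounds independent of $N$. The derivation allows for: (i) repulsive collisions, with no restriction on their rate; (ii) gravity and a finite trap, whose field obeys the vacuum Maxwell equations in the working region; (iii) nonadiabatic spin transitions. One inequality bounds the beam divergence, the beam temperature, and the fraction of atoms left behind. For a given cloud, the divergence and the lost fraction can be made arbitrarily small.

## 1 Introduction

Neutral atoms can be steered through their magnetic moments in several ways. They can be reflected from magnetic *mirrors* [1]. They can be transported in *guides*, where a change of the cross-section heats or cools the beam [2]. They can also be collimated by pulsed *lenses* [3], whose performance is limited by anharmonicity [4].

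Yukalov and Yukalova proposed that a trap itself could emit a beam [5,6]. In this regime, named *magnetic semiconfinement*, atoms are confined from one side and accelerated towards the other. Its most complete treatment [7] includes gravity and a finite trap. There, averaged semiclassical equations are solved numerically for a quadrupole field with a rotating bias, the spins being initially perpendicular to the bias. An estimated 1–10% of the atoms stay trapped when the beam is fired upwards, and collisions are found to be tolerable only well below a critical temperature. The illustrations use the anisotropy parameters $\lambda=10$ and $20$, while a divergence-free field requires $\lambda=-2$.

Here we show that a different field gives a stronger form of semiconfinement, which can be proved. The advance concerns three points.

(i) *Collisions.* The pair forces are kept in the many-body Hamiltonian. However frequent the collisions are, they do not increase the quantity that controls the beam quality, and no critical temperature arises.

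(ii) *Field and gravity.* The field is static and is a vacuum field in the working region. Gravity may point in any direction, and its effect is bounded explicitly.

(iii) *Spins.* The spins may start along the local field, as in an ordinary trap. The error caused by spin flips is bounded for the exact quantum dynamics, uniformly in the number of atoms.

## 2 Semiconfining regime in a conical field

Take $N$ atoms of mass $m$ and spin $S\ge 1/2$, with any statistics, in a pure or mixed state. Write the Zeeman energy as $\mu\,{\bf s}\cdot{\bf B}$, where ${\bf s}={\bf S}/S$ and $\mu>0$. The other sign of $\mu$ is covered by reversing the field. The $z$-axis is the firing direction.

The cloud starts near the point $(0,0,r_0)$, where the field has the magnitude $B_0$. We measure lengths in units of $r_0$, fields in units of $B_0$, and velocities in units of $v_0$, and define

$$
v_0=\sqrt{\frac{2\mu B_0}{m}},\qquad \eta=\frac{\hbar}{mv_0r_0},\qquad \boldsymbol\delta=\frac{{\bf g}\,r_0}{v_0^2}. \tag{1}
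$$

Then ${\bf p}=-i\eta\nabla$, and the evolution equation is $i\eta\,\partial_t\Psi=H\Psi$ with

$$
H=\sum_{j}\left[\frac{p_j^2}{2}+\frac12\,{\bf s}_j\cdot{\bf B}({\bf r}_j)-\boldsymbol\delta\cdot{\bf r}_j\right]+N\Pi,\qquad 
N\Pi=\sum_jP(z_j)+\sum_{i<j}W(r_{ij}). \tag{2}
$$

Here $W$ is the pair potential, and $P$ describes a reflecting plate at $z=h$, with $0<h<1$, that carries the field sources. Both are nonnegative and smooth where finite. We require that

$$
z^2P(z)\ \text{and}\ \rho^2W(\rho)\ \text{are nonincreasing},\qquad P=\infty\ \ (z\le h),\qquad W=\infty\ \ (\rho<a), \tag{3}
$$

where $a\ge0$ is a core diameter. This includes a hard plate, hard spheres, and all repulsions $\rho^{-l}$ with $l\ge2$.

*The field.* Consider

$$
{\bf B}_c=-\nabla\Phi,\qquad \Phi=\frac1r+\frac{c\,(x^2-y^2)}{r\,(r+z)^2},\qquad c>2. \tag{4}
$$

In terms of the stereographic coordinate $\zeta=\tan(\theta/2)e^{i\varphi}$, one has $r\Phi=1+c\,{\rm Re}\,\zeta^2$. This function is harmonic on the unit sphere, since stereographic projection is conformal. Hence $\Delta\Phi=0$ away from the negative half-axis. This is Donkin's construction of conical harmonics [8].

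Thus ${\bf B}_c$ is a smooth, bounded vacuum field for $z\ge h$. It can be produced by a surface current proportional to ${\bf e}_z\times{\bf B}_c$ on the plate. With $\tau=\tan(\theta/2)$, its modulus is given by

$$
|{\bf B}_c|=\frac{w}{r^2},\qquad w^2=(1+c\tau^2\cos2\varphi)^2+c^2\tau^2(1+\tau^2)^2 .
$$

Therefore $w^2\ge1+(c^2-2c)\tau^2$, and $\tau\ge\theta/2$ gives

$$
w\ge\sqrt{1+\kappa^2\theta^2},\qquad \kappa\equiv\tfrac12\sqrt{c(c-2)}. \tag{5}
$$

The trap has a finite radius $\Lambda$, meaning that ${\bf B}={\bf B}_c$ for $r\le\Lambda$. Outside, ${\bf B}$ is any smooth fringe field with

$$
|{\bf B}|+r|\nabla{\bf B}|\le K/r^2\qquad(r\ge\Lambda,\ z\ge h). \tag{6}
$$

One may, for instance, multiply ${\bf B}_c$ by a decreasing shape factor $\Xi(r/\Lambda)$, in the spirit of Ref. [7]. One may instead cut off its vector potential, which keeps the field divergence-free and puts return currents in the fringe.

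*A measure of beam quality.* Without gravity, a low-field-seeking classical atom released from ${\bf e}_z$ follows the axis according to

$$
R(t)=\sqrt{1+t^2}. \tag{7}
$$

We follow the cloud up to a distance $L$, with $1<L\le\Lambda/2$, that is, up to the time $t_L=\sqrt{L^2-1}$. Introduce

$$
\boldsymbol\xi={\bf r}/R,\qquad {\bf q}=R\,{\bf p}-\dot R\,{\bf r}.
$$

The quantity ${\bf q}/R$ is the velocity relative to the expanding flow $\dot R\,{\bf r}/R$.

For a one-atom operator $A$, let $\langle A\rangle$ denote the expectation of $N^{-1}\sum_jA_j$, and put $\|A\|=\langle A^2\rangle^{1/2}$. The expectation of $\Pi$ is written $\langle\Pi\rangle$. Define

$$
E^2(t)=\langle q^2\rangle+\langle U\rangle+2R^2\langle\Pi\rangle,\qquad U=R^2|{\bf B}({\bf r})|+\xi^2-2. \tag{8}
$$

Let $d(\boldsymbol\xi)$ be the distance from $\boldsymbol\xi$ to the forward half-axis, and let $D=\min\{d,1/\kappa\}$. For $t\le t_L$, we have

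$$
U\ge(\xi-1)^2,\qquad U\ge(\xi^{-1}-\xi)^2\ \ \text{if }\xi\le1,\qquad U\ge\tfrac14\kappa^2D^2 . \tag{9}
$$

Indeed, if $r>\Lambda$, then $\xi>2$ and $U\ge\xi^2-2\ge\max\{2,(\xi-1)^2\}$, which suffices. If $r\le\Lambda$, then

$$
U=\frac{w-1}{\xi^2}+\left(\xi-\frac1\xi\right)^2,
$$

which gives the first two inequalities.

For the third, put $X=\xi^2$ and $u=\kappa^2D^2\le1$. Since $d\le\xi\theta$, Eq. (5) gives

$$
U\ge \gamma(u)\equiv X^{-1}\sqrt{1+u/X}+X-2 .
$$

The function $\gamma$ is concave and $\gamma(0)\ge0$, so $\gamma(u)\ge u\gamma(1)$. The inequality $\gamma(1)\ge1/4$ is equivalent to $\sqrt{1+1/X}\ge X(9/4-X)$. For $X\ge1.65$, the right side is below one. For $X<1.65$, the left side exceeds $1.267$, while the right side never exceeds $81/64<1.266$. This proves Eq. (9).

All three terms of $E^2$ are therefore nonnegative. A small $E$ means that the cloud is near $R\,{\bf e}_z$, is narrow, and is cold.

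*Evolution of the cloud.* Write $A\circ A'=(AA'+A'A)/2$, with vector indices contracted. The force on an atom is

$$
{\bf F}=-\tfrac12\nabla({\bf s}\cdot{\bf B})+{\bf f}+\boldsymbol\delta,\qquad {\bf f}_j=-\nabla_j(N\Pi).
$$

By conditions (3),

$$
\sum_j{\bf r}_j\cdot{\bf f}_j=\sum_jz_j|P'(z_j)|+\sum_{i<j}r_{ij}|W'(r_{ij})|\ \ge\ 2N\Pi. \tag{10}
$$

For any positive function $R(t)$, the Heisenberg equations are $\dot{\boldsymbol\xi}={\bf q}/R^2$ and $\dot{\bf q}=R{\bf F}-\ddot R\,{\bf r}$. In particular, for a scalar function $\phi$,

$$
\frac{d}{dt}\langle\phi(\boldsymbol\xi)\rangle=R^{-2}\langle{\bf q}\circ\nabla\phi\rangle. \tag{11}
$$

The potential energy commutes with every term of $H$ except the kinetic one. So, whatever the spins do,

$$
\frac{d}{dt}\left[\tfrac12\langle{\bf s}\cdot{\bf B}\rangle+\langle\Pi\rangle\right]=-\langle{\bf p}\circ({\bf F}-\boldsymbol\delta)\rangle .
$$

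When we differentiate $I\equiv\langle q^2\rangle+R^2\langle{\bf s}\cdot{\bf B}\rangle+2R^2\langle\Pi\rangle$, the terms containing ${\bf p}\circ({\bf F}-\boldsymbol\delta)$ cancel, leaving

$$
\dot I=-2R\ddot R\,\langle{\bf q}\circ\boldsymbol\xi\rangle
+R\dot R\,\big\langle{\bf s}\cdot[2{\bf B}+({\bf r}\cdot\nabla){\bf B}]\big\rangle
+2R\dot R\,\big[2\langle\Pi\rangle-\langle{\bf r}\cdot{\bf f}\rangle\big]
+2R\,\boldsymbol\delta\cdot\langle{\bf q}\rangle. \tag{12}
$$

For the choice (7), $R\dot R=t$ and $R\ddot R=R^{-2}$. By Eq. (11), the first term is then $-d\langle\xi^2\rangle/dt$. The second receives no contribution from $r\le\Lambda$, because ${\bf B}_c$ is homogeneous of degree $-2$. The third contains all the collisions and is nonpositive by Eq. (10). Consequently,

$$
G\equiv I+\langle\xi^2\rangle-2=E^2-R^2\big\langle|{\bf B}|-{\bf s}\cdot{\bf B}\big\rangle \tag{13}
$$

satisfies

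$$
\dot G\le t\,\big\langle{\bf s}\cdot[2{\bf B}+({\bf r}\cdot\nabla){\bf B}]\big\rangle+2|\boldsymbol\delta|RE. \tag{14}
$$

Consider first the usual model of *locked spins*, in which ${\bf s}\cdot{\bf B}$ is replaced by $|{\bf B}|$. The same calculation applies, with $G=E^2$. Suppose that $r^2|{\bf B}|$ does not increase along rays, as is true for any decreasing shape factor. Then the first term in Eq. (14) becomes $t\langle r^{-1}\partial_r(r^2|{\bf B}|)\rangle\le0$, and

$$
\dot E\le|\boldsymbol\delta|R. \tag{15}
$$

*Spin flips.* Return to the full Hamiltonian (2). Write $E_0=E(0)$ and assume

$$
E_0\le1,\qquad |\boldsymbol\delta|L^2\le1,\qquad \eta\le1,\qquad 0<a\le1. \tag{16}
$$

The estimates also hold for an ideal gas, with $a$ replaced by $1$. The letter $C$ denotes constants that depend only on $c$, $h$, $K$, and $S$.

We first bound the total impulse delivered by collisions. The quantity

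$$
e=\langle p^2\rangle+2\langle\Pi\rangle+\langle{\bf s}\cdot{\bf B}\rangle+\max|{\bf B}|
$$

obeys $e\ge\langle p^2\rangle$, $\dot e=2\boldsymbol\delta\cdot\langle{\bf p}\rangle$, and $e(0)\le C$. Thus $\sqrt e\le C+|\boldsymbol\delta|t$. Also, $d\|{\bf r}\|/dt\le\|{\bf p}\|$, and initially $\|{\bf r}\|\le2$ by Eq. (9). Since $t_L<L$,

$$
\|{\bf p}\|\le C,\qquad\|{\bf r}\|\le CL\qquad(t\le t_L). \tag{17}
$$

Now integrate the virial identity

$$
\frac{d}{dt}\langle{\bf r}\circ{\bf p}\rangle=\langle p^2\rangle-\tfrac12\langle{\bf r}\cdot\nabla({\bf s}\cdot{\bf B})\rangle+\boldsymbol\delta\cdot\langle{\bf r}\rangle+\langle{\bf r}\cdot{\bf f}\rangle .
$$

As $r|\nabla{\bf B}|\le C$, Eqs. (16) and (17) give $\int_0^{t_L}\langle{\bf r}\cdot{\bf f}\rangle\,dt\le CL$. Because $z_j\ge h$ and $r_{ij}\ge a$, the equality in Eq. (10) implies $\langle{\bf r}\cdot{\bf f}\rangle\ge\min\{h,a/2\}\langle|{\bf f}|\rangle$. Hence the mean impulse per atom satisfies

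$$
J\equiv\int_0^{t_L}\langle|{\bf f}|\rangle\,dt\le\frac{CL}{a}. \tag{18}
$$

Next, let ${\bf b}={\bf B}_c/|{\bf B}_c|$. Take a fixed smooth function $\chi$ of $r/\Lambda$, with $0\le\chi\le1$, equal to one for $r\le\Lambda/2$ and to zero for $r\ge\Lambda$. Spin misalignment is measured by the nonnegative operator

$$
n=\chi\,(1-{\bf s}\cdot{\bf b}).
$$

Its initial average is at most $\nu_0\equiv\langle1-{\bf s}\cdot{\bf b}\rangle_{t=0}$, which vanishes for spins aligned with ${\bf b}$. The operator $n$ commutes with the whole potential energy, so

$$
\dot n=p_\alpha\circ\left[(\partial_\alpha\chi)(1-{\bf s}\cdot{\bf b})-\chi\,{\bf s}\cdot\partial_\alpha{\bf b}\right]. \tag{19}
$$

The last term is not small, but it oscillates at the Larmor frequency. To remove it, introduce

$$
Y=p_\alpha\circ A_\alpha,\qquad A_\alpha=\frac{2\eta S\chi}{|{\bf B}_c|}\;{\bf s}\cdot({\bf b}\times\partial_\alpha{\bf b}).
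$$

The precession equation is $\dot{\bf s}={\bf B}\times{\bf s}/(2\eta S)$, and $({\bf b}\times\partial_\alpha{\bf b})\times{\bf b}=\partial_\alpha{\bf b}$. Therefore

$$
\dot A_\alpha=\chi\,{\bf s}\cdot\partial_\alpha{\bf b}+p_\beta\circ\partial_\beta A_\alpha .
$$

Adding $\dot Y$ to Eq. (19) and reordering the momenta gives the exact relation

$$
\frac{d}{dt}\langle n+Y\rangle=\big\langle p_\alpha\circ[(\partial_\alpha\chi)(1-{\bf s}\cdot{\bf b})]\big\rangle+\langle F_\alpha\circ A_\alpha\rangle+{\rm Re}\,\langle p_\alpha(\partial_\beta A_\alpha)p_\beta\rangle-\frac{\eta^2}{4}\langle\Delta\,\partial_\alpha A_\alpha\rangle. \tag{20}
$$

By homogeneity and $w\ge1$, the matrix norms obey $|\nabla^kA_\alpha|\le C\eta\,r^{1-k}$ for $k\le3$. Moreover, $A_\alpha=0$ for $r>\Lambda$, $|\nabla\chi|\le Cr/\Lambda^2$, and $r\ge h$. Using Eq. (17) and the Schwarz inequality, we find:

- The first term of Eq. (20) is at most $C\|{\bf p}\|\|{\bf r}\|/\Lambda^2\le CL/\Lambda^2$.
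- In the second term, the magnetic force, which is bounded by $C/r^3$, contributes at most $C\eta$. Gravity contributes at most $C\eta|\boldsymbol\delta|L\le C\eta$. The force ${\bf f}$ contributes at most $C\eta\Lambda\langle|{\bf f}|\rangle$.
- The last two terms are at most $C\eta$.
- At all times, $|\langle Y\rangle|\le C\eta\|{\bf p}\|\|{\bf r}\|\le C\eta L$.

Integration of Eq. (20) now yields

$$
\langle n\rangle\le\nu_0+C\left(\eta L+\eta\Lambda J+\frac{L^2}{\Lambda^2}\right). \tag{21}
$$

Finally, $0\le|{\bf B}|-{\bf s}\cdot{\bf B}\le C(n+\Lambda^{-2})$. In particular, $G(0)\le E_0^2$. By Eq. (6), the first term in Eq. (14) is at most $Ct/\Lambda^2$. Combining Eqs. (13), (14), (18), and (21), we get

$$
E^2(t)\le E_0^2+\epsilon^2+2|\boldsymbol\delta|\int_0^tRE\,dt',
$$

where

$$
\epsilon^2=C\left(L^2\nu_0+L^3\Lambda\,\frac{\eta}{a}+\frac{L^4}{\Lambda^2}\right). \tag{22}
$$

The square root of the right side of this integral inequality grows at a rate not exceeding $|\boldsymbol\delta|R$, just as in Eq. (15).

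The Ehrenfest relations used above hold for bounded smooth potentials and states with finite $\langle p^2+r^2\rangle$. Infinite barriers are treated as limits at fixed $N$. Approximate $P$ and $W$ from below by bounded, smooth, nonincreasing functions that are constant for $z\le h/2$ and $\rho\le a/2$ and are unchanged outside shrinking neighbourhoods of the forbidden regions. Continue the fields smoothly behind the plate.

Inequality (10) then fails by at most twice the potential energy stored in the modified regions. That energy tends to zero, because the solutions converge, energy is conserved both before and after the limit, and the kinetic energy is lower semicontinuous. The terms arising behind the plate vanish too. Thus the bounds survive, with only the constants $C$ affected.

We have arrived at the main result.

**Theorem.** *Let conditions (3) hold, let $1<L\le\Lambda/2$, and let $E_0$ be finite. Then, for every $N$, every direction of gravity, and $0\le t\le t_L$,*

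$$
E(t)\le\sqrt{E_0^2+\epsilon^2}+\frac{|\boldsymbol\delta|}{2}\left(t\sqrt{1+t^2}+{\rm arsinh}\,t\right) \tag{23}
$$

*in each of the following cases.*

*(a) For locked spins, with $r^2|{\bf B}|$ nonincreasing along rays, Eq. (23) holds with $\epsilon=0$. Nothing is assumed to be small.*

*(b) For the full Hamiltonian (2), under conditions (6) and (16), Eq. (23) holds with $\epsilon$ given by Eq. (22).*

*The beam.* Inequalities (9) and the Chebyshev inequality turn Eq. (23) into statements about observable quantities. For $0<\beta<1$, the fraction of atoms lagging behind obeys

$$
{\rm Prob}\,(r<\beta R)\le\frac{\beta^2E^2}{(1-\beta^2)^2}. \tag{24}
$$

The relative length of the cloud, its angular width, and its temperature in the frame of the flow obey

$$
\|\xi-1\|\le E,\qquad \|D\|\le\frac{2E}{\kappa},\qquad 
k_BT_{\rm flow}\equiv\frac{mv_0^2\langle q^2\rangle}{3R^2}\le\frac{2\mu B_0E^2}{3R^2}. \tag{25}
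$$

The beam stays collimated after $t_L$. Suppose first that the trap is removed from the Hamiltonian at that time, which is the abrupt switch-off discussed in Ref. [7]. Pass to the freely falling frame, and continue $R$ linearly with the slope $\dot R=t_L/L$. Put $E_L=E(t_L)$.

Only the collision term remains in Eq. (12), so $\|{\bf q}\|\le E_L$ at all later times. Since $|\nabla D|\le1$, Eq. (11) with $\phi=D^2$ gives $d\|D\|/dt\le\|{\bf q}\|/R^2$. Also, $\int_{t_L}^\infty R^{-2}dt=1/t_L$. Therefore, for all $t\ge t_L$,

$$
\|D\|\le\Theta\equiv E_L\left(\frac2\kappa+\frac1{t_L}\right),\qquad 
{\rm Prob}\,(d\ge\vartheta)\le\frac{\Theta^2}{\vartheta^2}\quad\left(0<\vartheta\le\frac1\kappa\right). \tag{26}
$$

Thus $\Theta$ bounds the divergence, although the atoms continue to collide.

In case (a), the field may instead stay on permanently. Use the same linear $R$ in the laboratory frame. Then $I(t_L)\le E_L^2+2$, $\|{\bf q}\|\le\sqrt I$, and Eq. (12) gives $d\sqrt I/dt\le|\boldsymbol\delta|R$. The same integration yields

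$$
\|D\|\le\frac{2E_L}{\kappa}+\frac{\sqrt{E_L^2+2}}{t_L}+\frac{|\boldsymbol\delta|\,(t-t_L)}{2\dot R}. \tag{27}
$$

The last term is the ordinary gravitational bending.

*Choice of parameters.* Take any cloud of finite diameter $\ell$, with core diameter $a_0>0$ and kinetic plus interaction energy $e_0$ per atom. Let it be polarized along the local field or uniformly along $z$. Use a hard plate, and fix $c$, $h$, $K$, and $L$. Initially, $\langle U\rangle$ and $\nu_0$ are $O(\ell^2/r_0^2)$, while

$$
\langle p^2\rangle+2\langle\Pi\rangle=\frac{e_0}{\mu B_0},\qquad 
|\boldsymbol\delta|=\frac{mgr_0}{2\mu B_0},\qquad 
\frac\eta a=\frac{\hbar}{mv_0a_0}.
$$

Choosing first $\Lambda$, then $r_0$, and then $B_0$ large makes $E_L$ as small as desired. Hence, *for the exact many-body dynamics, an arbitrarily large fraction of the cloud can be fired into an arbitrarily narrow cone about any given direction.* The required trap depends on $\ell$, $a_0$, and $e_0$, but not on $N$.

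*Estimates.* For a dilute Gaussian cloud with temperature $T$ and rms width $\sigma$ along each axis, expanding $U$ and neglecting the interaction energy gives

$$
E_0^2\simeq\frac{3k_BT}{2\mu B_0}+\left(\frac{c^2}{4}+4\right)\frac{\sigma^2}{r_0^2}.
$$

Consider metastable helium, with $\mu=2\mu_B$, in case (a). Take $B_0=0.1$ T, $r_0=5$ mm, $c=20$, $L=10$, and $\Lambda=20$. The transverse gradient at the cloud is about 200 T/m, which is much stronger than in the traps of Ref. [7]. Then $v_0\simeq24$ m/s, $\kappa\simeq9.5$, $|\boldsymbol\delta|\simeq8.8\times10^{-5}$, and $\eta\simeq1.3\times10^{-7}$.

For $T=5\ \mu$K and $\sigma=5\ \mu$m, one finds $E_0\simeq0.013$ and $E_L\lesssim0.017$. For any firing direction, it follows that $\Theta\lesssim5.3$ mrad and $T_{\rm flow}\lesssim0.27\ \mu$K. The fraction of atoms still within $2r_0$ of the origin at the time $t_L$ is at most about $1.3\times10^{-5}$.

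## 3 Discussion

Semiconfinement has been established here for an interacting quantum gas, without an averaging approximation, a harmonic expansion, or a kinetic model of collisions. No alternating field is needed, and the spins need not be prepared faster than the Larmor period. In Ref. [7], the fraction retained by gravity is estimated to scale as the square root of the gravitational force. The purely gravitational part of the bound (24) is quadratic in that force.

The critical temperature of Ref. [7] comes from representing collisions by a random force, which feeds energy into the gas. Elastic collisions conserve energy and momentum, and in Eq. (12) they have a favourable sign. Temperature then enters only through $E_0$.

The same reasoning extends case (a) to the Boltzmann equation with an arbitrary elastic cross-section. The function $q^2+U$ is a linear combination of the collision invariants $1$, ${\bf p}$, and $p^2$, with coefficients depending on position and time. For solutions obeying the local conservation laws, the collision integral therefore drops out of the equation for its average.

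The plate plays no part in the collimation. In case (a), the bound does not contain $h$, and the plate can be omitted, since the singularity of $|{\bf B}_c|$ is itself a repulsive barrier. Without the plate, the fringe, and gravity, and with $W=0$ or $W\propto\rho^{-2}$, Eq. (12) shows that $E$ is constant. So the coefficient of $E_0$ in Eq. (23) cannot be lowered. The cooling law $R^{-2}$ is also sharp in this case, because the uncertainty relation gives $\|{\bf q}\|\ge3\eta/[2(1+E)]$.

Several ingredients are known:

- Conical harmonic potentials are used in charged-particle optics [8].
- The quantity $G$ is an invariant of the Lewis–Riesenfeld type [9], associated with the conformal symmetry of inverse-square potentials [10].
- Its monotonicity under repulsion is the pseudoconformal estimate [11], which has an analogue for hard spheres [12].
- Guéry-Odelin et al. [13] found undamped expanding solutions of the Boltzmann equation for harmonic plus inverse-square potentials. This is the closest earlier result on the collisional dynamics.
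- Adding a correction such as $Y$ is standard in adiabatic theory [14]. Size-independent adiabatic bounds for local observables are known for lattice spin systems [15].

What appears to be new is the use of a vacuum field that combines conformal symmetry with the angular minimum (5). Also new are the resulting beam bounds in gravity and the $N$-independent control of spin flips through the collision impulse (18).

The result has definite limits. The interactions in Eq. (2) are repulsive and spin independent, so inelastic losses and dipolar relaxation are not covered. The constant in Eq. (22) has not been evaluated, and Eq. (18) allows far more collisions than occur in a dilute gas. Case (b) therefore proves the effect in the parameter limit described above, but it does not certify the numerical example, which relies on locked spins.

Pulsed lenses reach much lower temperatures for small condensates [3]. The advantage of the conical field is that it accelerates, collimates, and cools a colliding cloud at once, with bounds that include all anharmonicities.
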